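\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\n}{\mathbf n}

\title{On Equilibrium Multi-gap Superfluidity\\ in a Fermi Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The absolute minimum of the free energy of a superfluid Fermi liquid with
competing $S$- and $P$-wave pairing is studied in the BCS model. The
temperature and the cutoff are arbitrary, and no ansatz is made for the order
parameter. The real two-gap solutions found earlier for fermions of one and two
sorts are shown to be unstable. Nevertheless, symmetric nuclear matter has a
two-gap phase which is the true equilibrium state. Outside an explicit strip of
triplet-triplet couplings, we minimize over all 36 complex components of the
order parameter and obtain a necessary and sufficient condition for this phase.
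It is separated from the $S$-wave phase by a continuous transition and from a
chiral $P$-wave phase by a first-order one. At weak coupling it is reached on
cooling through exactly one superfluid-to-superfluid transition.
\end{abstract}

\section{INTRODUCTION}

A Fermi liquid (FL) with attraction in several pairing channels may have
multi-gap states, in which the order parameters of several channels are nonzero.
Akhiezer, Isayev, Peletminsky and Yatsenko \cite{AIPY,AIPY2} found such solutions
of the self-consistent equations for fermions of one and two sorts, and proposed
that they arise in superfluid-to-superfluid transitions. Isayev and R\"opke
\cite{IR} extended the analysis to $P$-wave pairing of nucleons and compared free
energies. Their two-gap state always lay above a one-gap state, and they
described it as metastable. These works leave open whether the theory has a
multi-gap \emph{equilibrium} phase. A comparison of particular solutions cannot
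identify such a phase; one needs a lower bound on the free energy of all states.

In this paper we obtain such a bound. For fermions of one sort it shows that the
two-gap solutions are not realized. For fermions of two sorts (nuclear matter) it
proves that a two-gap equilibrium phase exists and gives its exact boundaries.
This is our main result. It is stated in Sec.~3 and proved in Sec.~4, and the
transitions in temperature and density are studied in Sec.~5. As in
Refs.~\cite{AIPY,IR}, we consider spatially uniform states in the self-consistent
field theory.

\section{FERMIONS OF ONE SORT}

We write the theory of a superfluid FL \cite{AKP} in a form suitable for both
systems. Let $N=2$ or $4$ be the number of spin (or spin and isospin) states, and
let $f,g$ be the normal and anomalous distribution functions. From $g$ and from
the matrix order parameter $\Delta$ we remove the right factor $\sigma_2$ (or
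$\sigma_2\tau_2$). We put $\n=\mathbf p/p$ and $\tr=N^{-1}\mathrm{Tr}$, denote the
average over $\n$ by $\av{\cdots}$, and set $\|\Delta\|^2=\av{\tr\Delta\Delta^+}$.

In the BCS model the interaction acts in a layer $|\xi|\le\theta$, where the
amplitudes are taken at $p=p_F$ and the density of states $\nu_F$ (per spin and
isospin state) is constant. Then, in a volume $V$,
\begin{equation}
E_{int}(g)=-\frac{N\nu_FV}{2}\sum_i g_i\|\Pi_iG\|^2,\qquad
G(\n)=\int_{-\theta}^{\theta}g(\xi,\n)\,d\xi .\label{1}
\end{equation}
Here $\Pi_i$ are the orthogonal projectors on the pairing channels. The coupling
constants $g_i$ are four times those of Ref.~\cite{AIPY}, and for $P$ waves they
include the angular factor $1/3$. The particle number in this model does not
depend on $\Delta$, so we may work at fixed chemical potential.

For an attractive channel put $a_i=1/g_i>0$ and use the identity
$$-g_i\|\Pi_iG\|^2=\min_{\Delta_i}\left\{a_i\|\Delta_i\|^2
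+2\,\mathrm{Re}\av{\tr\Delta_iG^+}\right\},$$
where $\Delta_i$ runs over that channel. At fixed $\Delta=\sum_i\Delta_i$ the
minimization over $f,g$ is the problem of an ideal gas of quasiparticles. Hence
the equilibrium states are given by the absolute minima of
\begin{equation}
F(\Delta)=\sum_i a_i\|\Delta_i\|^2-\av{\tr\Phi(\Delta\Delta^+)},\label{2}
\end{equation}
$$\Phi(0)=0,\qquad \Phi'(x)=\int_0^\theta\frac{d\xi}{E}\tanh\frac{E}{2T},\qquad
E=\sqrt{\xi^2+x}.$$
The stationary points of $F$ are the solutions of the self-consistent equations.
At such a point $G=-\Phi'(\Delta\Delta^+)\Delta$, and $F$ is the free energy
measured from the normal state in units of $N\nu_FV/2$. At any other point $F$ is
an upper bound on the free energy of the corresponding $f,g$. The minimum exists
because $\Phi(x)\le2\theta\sqrt x$.

A channel with $g_i\le0$ makes a nonnegative contribution to \p{1}. We omit it
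and write $a_i=\infty$, $\Delta_i=0$. All the minima found below have $\Pi_iG=0$
in the omitted channels, so they are also the minima of the full problem.

Let us collect the properties of the function $k=-\Phi''>0$ that will be needed:
\begin{gather}
k(x)=\int_0^\infty\frac{d\kappa(w)}{(w+x)^2},\qquad d\kappa\ge0;\label{3}\\
k(x)\le\frac1{2x},\qquad x^{3/2}k(x)\ \text{is nondecreasing};\label{4}\\
k(x+u)+k(x-u)\le k(x)\left[\Bigl(1+\frac ux\Bigr)^{-3/2}
+\Bigl(1-\frac ux\Bigr)^{-3/2}\right],\quad 0\le u<x.\label{5}
\end{gather}
Eq.~\p{3} follows from the expansion
$E^{-1}\tanh(E/2T)=4T\sum_{m\ge0}[(2m+1)^2\pi^2T^2+E^2]^{-1}$, which becomes an
integral at $T=0$. Next,
\begin{equation}
k(x)=\int_0^\theta\frac{\beta(E^2)}{2E^3}\,d\xi,\qquad
\beta=\tanh y-\frac{y}{\cosh^2y},\quad y=\frac E{2T},\label{6}
\end{equation}
with $\beta=1$ at $T=0$. We have $0<\beta\le1$ and
$d\beta/dE^2=\tanh y/(4T^2\cosh^2y)\ge0$, which gives \p{4}. Moreover,
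$z^{-3/2}\beta'(z)$ is nonincreasing, so that
$$\frac{\beta(z+u)-\beta(z)}{(z+u)^{3/2}}\le\int_z^{z+u}\frac{\beta'(s)\,ds}{s^{3/2}}
\le\int_{z-u}^{z}\frac{\beta'(s)\,ds}{s^{3/2}}
\le\frac{\beta(z)-\beta(z-u)}{(z-u)^{3/2}}.$$
This is inequality \p{5} for the function $\beta(z)z^{-3/2}$. The bracket in
\p{5} increases with $u/x$, so we may put $z=\xi^2+x$ and integrate to obtain
\p{5} for $k$.

We shall also use the deviation of $\Phi$ from its tangent,
$$D(y;x)=\Phi(x)+\Phi'(x)(y-x)-\Phi(y)=\int_x^y(y-u)k(u)\,du .$$
Comparing $k(u)$ with $k(x)$ and with $k(x)(x/u)^{3/2}$, we find
\begin{equation}
\begin{aligned}
\tfrac12k(x)(y-x)^2\le D(y;x)&\le2xk(x)(\sqrt y-\sqrt x)^2,&& y\le x,\\
D(y;x)&\ge2xk(x)(\sqrt y-\sqrt x)^2,&& y\ge x.
\end{aligned}\label{7}
\end{equation}

For fermions of one sort the channels are the $S$-wave singlet and the $P$-wave
triplet. We apply the argument of Balian and Werthamer \cite{BW}. Since $\Phi$ is
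strictly concave,
\begin{equation}
F(\Delta)\ge a_{\min}\|\Delta\|^2-\Phi(\|\Delta\|^2),\qquad
a_{\min}=\min_ia_i.\label{8}
\end{equation}
Equality holds exactly when only the strongest channels are populated and
$\Delta\Delta^+$ is a constant multiple of the unit matrix. Both
$\Delta=\sqrt x$ and $\Delta=\sqrt x\,\boldsymbol\sigma\n$ have the latter
property. Thus for unequal couplings the equilibrium superfluid is a one-gap
state at every temperature.

The two-gap solutions of Ref.~\cite{AIPY} are not local minima either. For them
$\Delta\Delta^+$ has the eigenvalues $(u\pm v)^2$, where $u,v$ are the two real
order parameters. Multiplying one order parameter by $e^{i\chi}$ changes the
eigenvalues to $u^2+v^2\pm2uv\cos\chi$ and does not change the first term in
\p{2}. Since $\Phi'$ decreases,
\begin{equation}
\frac{d^2F}{d\chi^2}\Big|_{\chi=0}=
\bigl\langle uv\,[\Phi'((u+v)^2)-\Phi'((u-v)^2)]\bigr\rangle<0.\label{9}
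\end{equation}
This is the familiar instability of a real mixture with respect to the relative
phase \cite{MBCJ,WH,WF}.

\section{FERMIONS OF TWO SORTS}

In symmetric nuclear matter a central force of the Skyrme type acts in four
channels, labelled by the spin and isospin of a pair. They are the
singlet-singlet (SS, $i=0$), triplet-singlet (TS, $i=1$), singlet-triplet (ST,
$i=2$) and triplet-triplet (TT, $i=3$) channels. The general order parameter is
\begin{equation}
\Delta(\n)=\psi(\n)+S+C(\n),\label{10}
\end{equation}
$$\psi=\mathbf w\n,\qquad S=\mathbf s_1\boldsymbol\sigma+\mathbf s_2\boldsymbol\tau,
\qquad C=c_{ijl}\,\sigma_i\tau_jn_l,$$
with $3+6+27$ complex coefficients. The earlier TS-ST solutions \cite{AIPY,AIPY2}
and SS-TS solutions \cite{IR} each contain two real coefficients. Their squared
gaps have the form $(u\pm v)^2$, so by \p{9} they are unstable rather than
metastable.

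The equilibrium state is controlled by the two parameters
$$\delta=\min(a_1,a_2)-a_0,\qquad \delta_3=a_3-a_0 .$$
If $\delta\le0$ or $\delta_3\le0$, the bound \p{8} is attained by one of the
one-gap states $\sqrt x\,\sigma_3$, $\sqrt x\,\tau_3$,
$\sqrt x\,(\boldsymbol\sigma\n)\tau_3$. The equilibrium spectrum is then
isotropic, and channels can mix only if their couplings are exactly equal.

It remains to study the case $\delta,\delta_3>0$, when the SS channel is the
strongest. Let $T_0$ be its critical temperature, at which $\Phi'(0)=a_0$. For
$T\ge T_0$ the liquid is normal by \p{8}, so let $0\le T<T_0$. Now the minimum of
the bound \p{8} cannot be attained, because $\psi$ has zeros on the Fermi surface.

Put $\varphi(x)=a_0x-\Phi(x)$. This convex function has its minimum at a point
$x_0>0$. For $X,A,B\ge0$ define
\begin{equation}
J(X,A,B)=\delta X+\av{\varphi(X+An_1^2+Bn_2^2)},\label{11}
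\end{equation}
$$F_M=\min_{X,A}J(X,A,0),\qquad F_C=\min_{A,B}J(0,A,B).$$
The function $J$ is strictly convex, so each minimum is attained at a unique
point. By symmetry the second has $A=B=A_C$, and $A_C>0$ since $T<T_0$. Thus
$F_C$ is the free energy of the chiral state of Anderson and Morel \cite{AM},
\begin{equation}
\Delta_C=\sqrt{A_C}\,(n_1+in_2).\label{12}
\end{equation}
The value $F_M$ is the free energy of the mixed state
\begin{equation}
\Delta_M=\sqrt A\,n_1+i\sqrt X\,\Gamma,\qquad \Delta_M\Delta_M^+=X+An_1^2,
\label{13}
\end{equation}
where $\Gamma=\sigma_3$ if $g_1>g_2$, $\Gamma=\tau_3$ if $g_2>g_1$, and either
choice is allowed if $g_1=g_2$. When $X,A>0$ they satisfy
\begin{equation}
\av{\Phi'(X+An_1^2)}=a_0+\delta,\qquad 3\av{n_1^2\,\Phi'(X+An_1^2)}=a_0.\label{14}
\end{equation}

Let us compare these states. At $\delta=0$ we have $F_M=\varphi(x_0)<F_C$.
Further, $\partial F_M/\partial\delta=X$. If $X=0$, and also in the limit
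$\delta\to\infty$, we have $F_M=\min_AJ(0,A,0)>F_C$. Therefore the equation
\begin{equation}
F_M(\delta,T)=F_C(T)\label{15}
\end{equation}
has a unique root $\delta=\delta_c(T)>0$, which is continuous in $T$, and $X>0$
for $\delta\le\delta_c$. For $0<\delta\le\delta_c$ we also have $A>0$. Indeed, at
$A=0$ the condition $\partial_XJ=0$ would give $\partial_AJ=-\delta/3<0$.

We can now state the main result.

\medskip\noindent{\bf Theorem.} {\it Let $\theta>0$ be arbitrary, $0\le T<T_0$ and
$\delta>0$. Suppose that the TT channel is not attractive, or that
$\delta_3\ge4$. Up to a common phase and rotations in the momentum, spin and
isospin spaces, the absolute minima of $F$ over all order parameters \p{10} are:

(a) the two-gap state \p{13}, \p{14}, with $X>0$ and $A>0$, if $\delta<\delta_c(T)$;

(b) the one-gap state \p{12}, if $\delta>\delta_c(T)$;

(c) these two states, if $\delta=\delta_c(T)$.}

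\medskip
In the remaining strip $0<\delta_3<4$ we have not identified the minimum, but the
existence of multi-gap order can still be proved. {\it For any $\delta,\delta_3>0$
such that $\delta_*=\min(\delta,\frac23\delta_3)<\delta_c(T)$, every equilibrium
state has nonzero order parameters in at least two channels.} To see this, note
that the SS-TT state
$$\Delta=\sqrt{A+X}\,n_1+i\sqrt X\,(n_2\sigma_1+n_3\sigma_2)\tau_3$$
has $\Delta\Delta^+=X+An_1^2$ and $F=\frac23\delta_3X+\av{\varphi(X+An_1^2)}$.
Hence the value $F_M(\delta_*)$ is attained by this state or by \p{13}. A one-gap
SS state has $F\ge F_C>F_M(\delta_*)$. By concavity of $\Phi$, any other one-gap
state, and the normal state, has $F\ge\min_X[\delta_*X+\varphi(X)]$. This also
exceeds $F_M(\delta_*)$, since the latter minimum is attained only at $A>0$.

\section{THE ABSOLUTE MINIMUM OF THE FREE ENERGY}

Let $\Delta$ be an absolute minimum under the assumptions of the theorem, so that
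\begin{equation}
F(\Delta)\le\min(F_M,F_C).\label{16}
\end{equation}
By a choice of the common phase we make $\mathrm{Re}\,\mathbf w$ and
$\mathrm{Im}\,\mathbf w$ orthogonal, with the former not shorter. After a
rotation, $\psi=\sqrt A\,n_1+i\sqrt B\,n_2$ with $A\ge B\ge0$. We put
$$X=\tr SS^+=|\mathbf s_1|^2+|\mathbf s_2|^2,\qquad \rho=X+An_1^2+Bn_2^2,\qquad
c(\n)=\tr CC^+,$$
and $\bar\rho=\av\rho$, $\bar c=\av c$. Then $\tr\Delta\Delta^+=\rho+c$.

Concavity alone gives $F\ge J(X,A,B)$ when $C=0$. This is insufficient, because
$J$ can be smaller than both $F_M$ and $F_C$ when $XB>0$. However, such states
have a split spectrum. We shall show that the splitting costs more than can be
gained in $J$.

\medskip\noindent{\it The size of the order parameter.} We first prove that
\begin{equation}
\bar\rho>x_0/e.\label{17}
\end{equation}
Suppose that $\bar\rho\le x_1=x_0/e$. By \p{4}, $-\frac12\le\varphi'(x_1)<0$.
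Using concavity of $\Phi$ and then the tangent to $\varphi$ at $x_1$, we get
$$F(\Delta)\ge\varphi(\bar\rho+\bar c)+\delta_3\bar c
\ge\varphi(x_1)+(\delta_3-\tfrac12)\bar c\ge\varphi(x_1).$$
Since $\varphi(y)-\varphi(x_0)=D(y;x_0)$, the bounds \p{7} give
$$F(\Delta)-\varphi(x_0)\ge\tfrac12(1-e^{-1})^2x_0^2k(x_0)>0.199\,x_0^2k(x_0).$$
On the other hand, the trial values $A=B=x_0$ give
$$F_C-\varphi(x_0)\le2x_0^2k(x_0)\Bigl\langle\bigl(1-\sqrt{1-n_3^2}\bigr)^2\Bigr\rangle
=\bigl(\tfrac{10}3-\pi\bigr)x_0^2k(x_0)<0.192\,x_0^2k(x_0).$$
This contradicts \p{16}. In particular, $\rho>0$ for almost all $\n$.

\medskip\noindent{\it The cost of splitting the spectrum.} For $y\ge0$ and $v<2$,
\begin{equation}
D(y;\rho)\ge\rho k(\rho)\,v(y-\rho)-\rho^2k(\rho)\frac{v^2}{2-\max(v,0)}.\label{18}
\end{equation}
This is obvious if $v(y-\rho)\le0$. Otherwise it follows from \p{7} and the
elementary inequalities $vu-u^2/2\le v^2/2$ with $u=y/\rho-1$, and
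$v(s^2-1)-2(s-1)^2\le v^2/(2-v)$ with $s=\sqrt{y/\rho}$.

Introduce the Hermitian matrix
$$Q=\psi S^++\psi^*S=\mathbf q_1\boldsymbol\sigma+\mathbf q_2\boldsymbol\tau,\qquad
\mathbf q_i=2\,\mathrm{Re}(\psi^*\mathbf s_i),\qquad q=(\tr Q^2)^{1/2}.$$
Its eigenvalues $\pm|\mathbf q_1|\pm|\mathbf q_2|$ come in opposite pairs, and
their moduli are at most $2|\psi|\sqrt{2X}\le\sqrt2\,\rho$. In \p{18} take for $y$
an eigenvalue of $\Delta\Delta^+$ and for $v$ an eigenvalue of $Q/2\rho$. Multiply
by the squared modulus of the scalar product of the two eigenvectors, and sum over
both orthonormal eigenbases. Since
$\frac18[\frac12+(2-2^{-1/2})^{-1}]<0.16$, the result is
\begin{equation}
\tr D(\Delta\Delta^+;\rho)\ge k(\rho)\left[\tfrac12\tr(Q\Delta\Delta^+)
-0.16\,q^2\right].\label{19}
\end{equation}

The matrix $Q$ is odd in $\n$ and $\rho$ is even. Hence only the odd part
$Q+CS^++SC^+$ of $\Delta\Delta^+$ contributes to the average of \p{19}. The
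coefficient of $\sigma_i\tau_j$ in $S^+Q$ is $s_{1i}^*q_{2j}+q_{1i}s_{2j}^*$, so
$$|\tr(S^+QC)|\le(|\mathbf s_1||\mathbf q_2|+|\mathbf s_2||\mathbf q_1|)\sqrt c
\le q\sqrt{Xc}\le\frac{q^2}{24}+6Xc .$$
Substituting
$\tr\Phi(\Delta\Delta^+)=\Phi(\rho)+\Phi'(\rho)c-\tr D(\Delta\Delta^+;\rho)$
into \p{2}, we obtain
\begin{equation}
F(\Delta)\ge J(X,A,B)+\bigl(0.34-\tfrac1{24}\bigr)\av{k(\rho)q^2}
+\delta_3\bar c-\av{Uc},\label{20}
\end{equation}
where $U=\Phi'(\rho)-a_0+6Xk(\rho)$.

To estimate the second term, note that
$q^2=2X|\psi|^2+2\,\mathrm{Re}(\psi^{*2}\tr S^2)$ and $|\tr S^2|\le X$. Also,
$$\av{k(\rho)\psi^2}=\av{k(\rho)(An_1^2-Bn_2^2)}\ge0 .$$
Indeed, by \p{3} it suffices to check the sign for $k=(w+\rho)^{-2}$. With
$w'=w+X$, the mean of $(An_1^2-Bn_2^2)/(w+\rho)^2$ over a circle $n_1^2+n_2^2=l$
equals
$$\frac{1}{2\sqrt{(w'+Al)(w'+Bl)}}\left(\frac{Al}{w'+Al}-\frac{Bl}{w'+Bl}\right)\ge0 .$$
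Consequently,
\begin{equation}
\av{k(\rho)q^2}\ge2X\av{k(\rho)(|\psi|^2-\psi^2)}=4XB\av{k(\rho)n_2^2}.\label{21}
\end{equation}

\medskip\noindent{\it The TT component.} By \p{4} and \p{17},
$$2U\le1+\max(\ln p,0)+6X/\rho,\qquad p=\bar\rho/\rho .$$
For $p\le1$ this is at most $7$. For $p>1$ we use
$A\ge\frac32(\bar\rho-X)\ge\frac32(\bar\rho-\rho)$, which gives
$1-X/\rho\ge An_1^2/\rho\ge\frac32n_1^2(p-1)$. In both cases
$$2U\le7+j(n_1),\qquad j(n_1)=\max_{p\ge1}\,[\ln p-9n_1^2(p-1)].$$
Here $j=9n_1^2-1-\ln(9n_1^2)$ for $|n_1|<1/3$ and $j=0$ otherwise, so that
$\av j=4/9$. The function $c=c_{lm}n_ln_m$ is a nonnegative quadratic form with
trace $3\bar c$. Hence
$$\av{jc}=c_{11}\av{jn_1^2}+\tfrac12(c_{22}+c_{33})\av{j(1-n_1^2)}
\le\tfrac32\bar c\av j=\tfrac23\bar c ,$$
and $\av{Uc}\le\frac{23}6\bar c$. For $\delta_3\ge4$, Eqs.~\p{20} and \p{21} now
give
\begin{equation}
F(\Delta)\ge J(X,A,B)+1.19\,XB\av{k(\rho)n_2^2}+\bar c/6.\label{22}
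\end{equation}
If the TT channel is not attractive, the same bound holds with $c=0$.

\medskip\noindent{\it The possible gain in $J$.} We next prove that
\begin{equation}
J(X,A,B)\ge\min(F_M,F_C)-1.17\,XB\av{k(\rho)n_2^2}.\label{23}
\end{equation}
For $XB=0$ this holds by definition. For $XB>0$ put $Z=X+B/2$, $t=B/2Z$, and
$$\rho_s=Z+(A-B/2)n_1^2+sZ(n_2^2-n_3^2),\qquad0\le s\le1 .$$
This family is a segment in the space of arguments of $J$. It starts at
$(Z,A-B/2,0)$, passes through $(X,A,B)$ at $s=t$, and ends at $(0,A+X,2Z)$. The
terms of $J$ other than $\Phi$ are linear, and therefore
\begin{equation}
J(X,A,B)\ge(1-t)F_M+tF_C-L,\label{24}
\end{equation}
$$L=\av{\Phi(\rho_t)-(1-t)\Phi(\rho_0)-t\Phi(\rho_1)}.$$

On a circle $n_1=\mathrm{const}\ne0$ we have $\rho_s=b+sz\cos\alpha$, where
$\alpha$ is twice the azimuthal angle and
$$b=Z+(A-B/2)n_1^2,\qquad z=Z(1-n_1^2),\qquad r=z/b<1 .$$
Denote the mean over this circle by $\av{\cdots}_\alpha$ and put
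$h(s)=\av{\Phi(\rho_s)}_\alpha$. By \p{3}, $h(s)=h(0)-\sum_{m\ge1}h_ms^{2m}$ with
$h_m\ge0$, and the series converges for $|s|<1/r$. The contribution of the circle
to $L$ is
$$\sum_{m\ge1}h_m(t-t^{2m})\le t(1-t)\sum_{m\ge1}(2m-1)h_m .$$
The last sum equals $h(1)-h'(1)-h(0)=\av{D(b;b+z\cos\alpha)}_\alpha$. We write
$D(b;b+v)=\int_0^vu\,k(b+u)\,du$, combine opposite values of $\cos\alpha$ and
apply \p{5}. This bounds the sum by
$$2b^2k(b)\bigl\langle(1+r\cos\alpha)^{1/2}+(1+r\cos\alpha)^{-1/2}-2\bigr\rangle_\alpha
=z^2k(b)W(r),$$
$$W(r)=\sum_{m\ge1}2\gamma_m\gamma_{2m}\frac{4m-2}{4m-1}\,r^{2m-2},\qquad
\gamma_m=\frac1{4^m}\binom{2m}{m}.$$
Since $t(1-t)Z^2=XB/2$ and $z^2\le Z^2(1-n_1^2)$, we arrive at
\begin{equation}
L\le\tfrac12XB\av{k(b)(1-n_1^2)W(r)}.\label{25}
\end{equation}

The function $W$ diverges at $r=1$, so the integration over $n_1$ is essential.
For $0\le n_1\le1$ introduce the variable
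$$u=\sqrt{1-r}=n_1\sqrt{\frac{A+X}{b}},\qquad
\frac{du}{dn_1}=\frac{Z\sqrt{A+X}}{b^{3/2}},$$
which runs from $0$ to $1$. The weight $k(b)(1-n_1^2)\,dn_1$ is a constant
multiple of $b^{5/2}k(b)\,r\,du$. By \p{4} the factor $b^{5/2}k(b)$ increases with
$u$, whereas $W(1-u^2)$ decreases. Chebyshev's integral inequality for the measure
$r\,du$ then gives
$$\frac{\av{k(b)(1-n_1^2)W(r)}}{\av{k(b)(1-n_1^2)}}\le\frac32\int_0^1rW(r)\,du .$$
The integral is evaluated with the help of
$$\int_0^1r^l\,du=\frac1{(2l+1)\gamma_l},\qquad
\frac{\gamma_{2m}}{\gamma_{2m-1}}=\frac{4m-1}{4m},\qquad
\sum_{m\ge1}\frac{\gamma_m}{2m}=\ln2 .$$
We find
$$\int_0^1rW(r)\,du=\sum_{m\ge1}\frac{\gamma_m}{2m}\Bigl(1-\frac1{4m-1}\Bigr)
<\ln2-\frac1{12}-\frac3{224}<0.6 .$$
Thus \p{25} becomes $L\le0.45\,XB\av{k(b)(1-n_1^2)}$.

Finally, $n_2^2=\frac12(1-n_1^2)(1+\cos\alpha)$, and for $0\le y<1$
$$\Bigl\langle\frac{1+\cos\alpha}{(1+y\cos\alpha)^2}\Bigr\rangle_\alpha
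=\frac1{\sqrt{(1+y)^3(1-y)}}\ge\frac4{3\sqrt3}.$$
Taking $y=tz/(w+b)$ and using \p{3}, we obtain
$$\av{k(b)(1-n_1^2)}\le\tfrac{3\sqrt3}2\av{k(\rho)n_2^2}.$$
As $0.45\cdot3\sqrt3/2<1.17$, inequality \p{23} follows from \p{24}.

\medskip\noindent{\it The minimizing states.} Eqs.~\p{22} and \p{23} give
$$F(\Delta)\ge\min(F_M,F_C)+0.02\,XB\av{k(\rho)n_2^2}+\bar c/6 .$$
Comparison with \p{16} shows that $C=0$, $XB=0$ and $F(\Delta)=\min(F_M,F_C)$.

If $X=0$, then $F(\Delta)=J(0,A,B)$. Hence $\Delta=\Delta_C$ and
$\delta\ge\delta_c$.

If $X>0$, then $B=0$, and concavity at each $\n$ gives
$F(\Delta)\ge J(X,A,0)\ge F_M$. Both inequalities must be equalities. Hence
$\delta\le\delta_c$, and $(X,A)$ is the minimum point defining $F_M$, so $A>0$.
Moreover, only the strongest $S$-wave channels are populated, and
$$\Delta\Delta^+=An_1^2+\sqrt A\,n_1(S+S^+)+SS^+$$
is a multiple of the unit matrix. The term linear in $n_1$ shows that
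$\mathbf s_1,\mathbf s_2$ are imaginary. Then
$SS^+=X+2(\boldsymbol\sigma\,\mathrm{Im}\,\mathbf s_1)
(\boldsymbol\tau\,\mathrm{Im}\,\mathbf s_2)$, so one of these vectors vanishes. A
rotation brings $\Delta$ to the form \p{13}. The theorem is proved.

\section{PHASE TRANSITIONS IN TEMPERATURE AND DENSITY}

Throughout this section the TT channel satisfies the condition of the theorem,
except where particular forces are discussed. Let $\delta$ increase at fixed
$T<T_0$. For $\delta\le0$ the pairing is purely $S$-wave. At $\delta=0$ the SS
order parameter appears continuously, with $A\simeq15\delta/(4k(x_0))$ by \p{14}.
The resulting two-gap phase has the spectrum $E=\sqrt{\xi^2+X+An_1^2}$ and breaks
parity and rotational symmetry. At $\delta=\delta_c$ there is a first-order
transition to the chiral phase: $\partial F/\partial\delta$ jumps from $X$ to
zero, and the spectrum acquires two point nodes.

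By \p{14}, $\delta_c(T)<\Phi'(0)-a_0$, which tends to zero as $T\to T_0$.
Therefore, for any $\theta$ and $0<\delta<\delta_c(0)$, the liquid is chiral just
below $T_0$ and has two gaps at low temperatures. An equilibrium
superfluid-to-superfluid transition must occur on cooling.

Let us prove that this transition is unique in the weak-coupling limit, that is,
for $\theta\to\infty$ at fixed $T_0$ and $\delta$. In this limit
$\varphi'(0)=\ln(T/T_0)$, $\varphi''=k$ and $\delta=\ln(T_0/T_S)$, where $T_S$ is
the critical temperature of the stronger $S$-wave channel taken alone. The
theorem remains valid, since its proof involves only $\varphi$, $\delta$,
$\delta_3$ and \p{3}--\p{5}. We shall show that $\delta_c(T)$ is strictly
decreasing.

Let $0<T<T_0$, $\delta=\delta_c(T)$, and put $\rho_M=X+An_1^2$,
$\rho_C=A_C(1-n_3^2)$. Stationarity under a change of the overall scale gives
$$F_{M,C}=-\av{\Psi(\rho_{M,C})},\qquad
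\Psi(x)=x\varphi'(x)-\varphi(x)=\int_0^xuk(u)\,du .$$
The substitution $\xi=\zeta\sqrt x$ in \p{6} shows that $xk(x)$ increases when
$\theta=\infty$. Thus $\Psi$ is convex.

We claim that $X+A<A_C$. Suppose not, and let $\tilde\rho=A_C(1+n_1^2)/2$ be the
mean of $\rho_C$ over a circle $n_1=\mathrm{const}$. The self-consistent equations
and the strict concavity of $\varphi'$ give
\begin{equation}
\av{n_1^2\varphi'(\rho_M)}=0=\av{n_1^2\varphi'(\rho_C)}
<\av{n_1^2\varphi'(\tilde\rho)}.\label{26}
\end{equation}
Hence $\rho_M-\tilde\rho$ is negative somewhere. It is linear in $n_1^2$ and, by
assumption, nonnegative at $n_1^2=1$. So it is negative below some value
$n_*^2\in(0,1]$ and positive above it. The ratio $\rho_M/n_1^2$ decreases with
$n_1^2$; let $\lambda$ be its value at $n_*^2$. On both sides of $n_*^2$ we then
have
$$\Psi(\rho_M)-\Psi(\tilde\rho)=\int_{\tilde\rho}^{\rho_M}uk(u)\,du
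\le\lambda n_1^2\,[\varphi'(\rho_M)-\varphi'(\tilde\rho)].$$
Averaging and using \p{26}, we get
$\av{\Psi(\rho_M)}<\av{\Psi(\tilde\rho)}\le\av{\Psi(\rho_C)}$. This contradicts
$F_M=F_C$ and proves the claim.

The quantities $\rho_M$ and $\rho_C$ are distributed as the increasing functions
$X+Au^2$ and $A_C(2u-u^2)$ of a variable $u$ uniform on $[0,1]$. The difference
$\rho_C(u)-\rho_M(u)$ is concave, negative at $u=0$ and positive at $u=1$.
Therefore the two functions cross once, at some height $\rho_*$. The function
$$R(x)=\frac{\partial_T\varphi'(x)}{\Psi'(x)}
=\frac1{2T^2xk(x)}\int_0^\infty\frac{d\xi}{\cosh^2(E/2T)}$$
is strictly decreasing. It follows that
$$\frac{\partial(F_C-F_M)}{\partial T}
=\int_0^1du\int_{\rho_M(u)}^{\rho_C(u)}R\,d\Psi
<R(\rho_*)\av{\Psi(\rho_C)-\Psi(\rho_M)}=0 .$$
Since $\partial F_M/\partial\delta=X>0$, we conclude that $d\delta_c/dT<0$.

The ends of the transition line are given by closed formulas. Near $T_0$ put
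$\epsilon=1-T/T_0$. Expansion of $\varphi$ to second order gives
$2k(0)F_C\simeq-\frac56\epsilon^2$ and
$2k(0)F_M\simeq-(\epsilon-\delta)^2-\frac54\delta^2$, whence
$$\delta_c\simeq\frac{4-\sqrt{10}}9\Bigl(1-\frac T{T_0}\Bigr).$$
At $T=0$ we have $\varphi'=\frac12\ln(x/x_0)$ and $\Psi=x/2$, and the integrals
are elementary. With $\eta=A/X$, Eqs.~\p{14} and \p{15} become
$$\delta_c=\frac23+\frac1\eta-\frac{1+\eta}{\eta^{3/2}}\arctan\sqrt\eta,$$
$$\ln\frac{3+\eta}{3+3\eta}+\frac23-\frac2\eta+\frac{2\arctan\sqrt\eta}{\eta^{3/2}}
=\frac53-\ln6 .$$
Their solution is $\eta\approx0.65$, $\delta_c(0)\approx0.069$. Thus, {\it at weak
coupling, a superfluid-to-superfluid transition occurs at a positive temperature
if and only if}
\begin{equation}
e^{-\delta_c(0)}<T_S/T_0<1,\qquad e^{-\delta_c(0)}\approx0.93 .\label{27}
\end{equation}
{\it It is unique and of first order, and it leads from the chiral to the two-gap
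phase.}

For Skyrme forces the couplings depend on the nucleon density $n_B$. The SS and TT
amplitudes are $t_2(1\mp x_2)\mathbf p\mathbf p'/\hbar^2$. If $t_2x_2\le0$, then
$g_3\ge g_0$, and \p{8} shows that a one-gap state minimizes the free energy
wherever the matter is superfluid. This covers the forces SkM, SkM$^*$ and Ska
($x_2=0$), for which two-gap solutions were obtained in Ref.~\cite{AIPY}.

For the SkP force \cite{DFT}, $t_2\approx-337$~MeV\,fm$^5$, $x_2\approx-0.537$, and
the effective mass $m$ is close to the bare one. Hence
$$g_0=\frac{m|t_2|(1-x_2)n_B}{4\hbar^2}\approx3.1\,n_B\,\mathrm{fm}^3,\qquad
\delta_3=\frac{-2x_2}{(1+x_2)g_0}\approx\frac{2.3}{g_0},$$
and the theorem applies for $n_B\lesssim0.18$~fm$^{-3}$. According to
Ref.~\cite{IR}, $\delta$ grows from about $-1/3$ to about $1$ between $n_B=0.134$
and $0.15$~fm$^{-3}$. It therefore crosses the interval $(0,\delta_c)$. Instead of
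the direct change from TS to SS pairing obtained there, the model has the sequence
$$\text{TS}\ \longrightarrow\ \text{two-gap SS-TS state \p{13}}\ \longrightarrow\
\text{chiral SS state \p{12}}.$$
The two-gap interval is narrow, of order $10^{-3}$~fm$^{-3}$ at $T=0$. This
conclusion concerns the effective force; the free nucleon interaction in the SS
channel is repulsive.

\section{CONCLUSION}

The real two-gap solutions of Refs.~\cite{AIPY,AIPY2,IR} are unstable, but the
same theory contains a different two-gap state which is an equilibrium phase. We
have found the absolute minimum of the free energy of symmetric nuclear matter
for all temperatures, cutoffs and couplings, except when the SS channel is the
strongest and $0<1/g_3-1/g_0<4$. The constant $4$ comes from our estimates and is
not claimed to be optimal. In this strip we have only a sufficient condition for
multi-gap order. The theorem also describes a balanced two-component Fermi gas
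with $S$- and $P$-wave attraction between unlike particles only. Its order
parameter, multiplied by $\sigma_3$, is the special case $\psi+s\sigma_3$ of
\p{10}.

Mixed states with relative phase $\pi/2$ are known in other systems. The $s+id$
state of a two-dimensional FL was studied in Ref.~\cite{MBCJ}. A state of the form
\p{13} was found by Wu and Hirsch \cite{WH} for dipolar fermions, where the
anisotropic interaction itself selects the $P$-wave axis (see also
Ref.~\cite{BHL}). Mixing of the $S$-wave and Balian--Werthamer states was
considered in Ref.~\cite{GR}. Wang and Fu \cite{WF} showed in Ginzburg--Landau
theory that such mixing over a finite range of couplings requires a normal state
without rotational invariance. In our problem the interaction is rotationally
invariant and the axis appears spontaneously, so the mixed state has to compete
with chiral and nonunitary states. The concavity argument of Ref.~\cite{BW} and
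convexity in the squared amplitudes, used in Ref.~\cite{HS}, do not decide this
competition. It is decided, at all temperatures, by inequalities \p{22} and
\p{23}.

\end{document}
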